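# Persistent homology of the Linial–Meshulam process: arbitrary fields and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros proved a law of large numbers for the real persistent Betti numbers of the Linial–Meshulam process. We show that it holds simultaneously over all coefficient fields. Off a curve of phase transitions, we also prove a central limit theorem over every field, with an explicit covariance. Consequences include central limit theorems for smooth statistics of the persistence diagram and for the minimum spanning acycle, and the fact that the Linial–Peled threshold for top homology is the same over every field. The main tool is a rank inequality for random rows of an arbitrary sparse matrix with small codegrees.

## 1. Introduction

Fix $k\ge1$ and put $N=\binom nk$. We call the $(k+1)$-subsets of $[n]$ *simplices* and the $k$-subsets *facets*. Give each simplex $\sigma$ an independent time $\kappa(\sigma)$, uniform on $[0,n]$. Let $Y(s)$ be the complex generated by the simplices with $\kappa(\sigma)\le s$. Adding the complete $(k-1)$-skeleton gives the usual Linial–Meshulam complex $\overline Y(s)$.

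Let $\mathbb F$ be a field. Let $C$ be the space of all $(k-1)$-chains on $[n]$ over $\mathbb F$, and let $Z\subset C$ be the space of reduced cycles. Write $C_r$, $Z_r$, $B_r$ for the $(k-1)$-chains, cycles and boundaries of $Y(r)$. Define
$$\beta^{r,s}=\dim Z_r/(Z_r\cap B_s),\qquad T(r,s)=\dim Z/(Z_r+B_s).$$
We add a subscript $\mathbb F$ when the field matters.

The $\beta^{r,s}$ are the persistent Betti numbers. The number $T(r,s)$ counts the points $(b_i,d_i)$ of the verbose persistence diagram (the diagram including its diagonal points) with $b_i>r$ and $d_i>s$. In particular $T(0,s)=\dim \tilde H_{k-1}(\overline Y(s))$, and
$$\beta^{r,s}=T(0,s)-T(r,r\vee s).\tag{1}$$

It therefore suffices to study $T$ on $\mathcal A=\{(r,s):0\le r\le s\}$. For $a=(r,s)\in\mathcal A$ we always write $c=s-r$, and we set
$$G_a(p)=(1-p)\bigl(1-r-\log(1-p)\bigr)-\frac{c}{k+1}\bigl(1-p^{k+1}\bigr),\qquad \psi(a)=\max_{0\le p\le1}G_a(p).$$
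Call $a$ *regular* if $G_a$ has a unique maximizer $p_a$, and *critical* otherwise. For each $r$ there is at most one critical $s$, and there is none if $k=1$ (Lemma 5). Let $c_k^*=\sup\{s: 0\text{ maximizes }G_{(0,s)}\}$. This is the Linial–Peled constant; for example $c_2^*\approx2.754$.

### Previous results

*Characteristic zero.* Linial and Peled [LP] found the limiting real Betti numbers of $\overline Y(s)$ and showed that $c_k^*$ is the threshold for real $k$-homology. The main theorem of Mészáros [M, Theorem 1.1] states, in our notation, that
$$\beta_{\mathbb R}^{r,s}/N\longrightarrow \hat\beta^{r,s}:=\psi(0,s)-\psi(r,r\vee s)\quad\text{in probability}.\tag{2}$$
Hino and Kanazawa [HK2] have since proved laws of large numbers for the persistent homology of general multiparameter processes. All these proofs are spectral and require characteristic zero.

*Other fields.* For $k\ge2$, Aronshtam and Linial [AL] showed that $H_k(Y(s);\mathbb F)\neq0$ with high probability when $s>c_k^*$. In the other direction, Aronshtam, Linial, Łuczak and Meshulam [ALLM] treat the range below the smaller collapsibility threshold, which is about $2.455$ for $k=2$. Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [CEGHR] computed the rank over any field of sparse matrices whose support is random with prescribed degrees. Their model does not include boundary matrices.

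*Fluctuations.* For $k=1$, there are central limit theorems for the number of components (Pittel [P]) and for the minimum spanning tree (Janson [J]). In higher dimensions, Kanazawa, Trinh and Yogeshwaran [KTY] treat local statistics. They state as open the central limit theorem for Betti numbers, persistent Betti numbers and the weight of the minimum spanning acycle. The mean of that weight in characteristic zero was studied in [HS, HK1].

### New results

**Theorem 1 (all fields).** For every $a\in\mathcal A$, we have $\sup_{\mathbb F}|T_{\mathbb F}(a)/N-\psi(a)|\to0$ in probability, where the supremum is over all fields. Consequently, for all $r,s\ge0$,
$$\sup_{\mathbb F}\bigl|\beta_{\mathbb F}^{r,s}/N-\hat\beta^{r,s}\bigr|\longrightarrow0\quad\text{in probability}.$$

To describe the fluctuations, let $a=(r,s)$ and $a'=(r',s')$ be regular. Put $p=p_a$, $p'=p_{a'}$, $t=1-p$ and $t'=1-p'$. Let $I_0=[0,r]$ and $I_1=(r,s]$, define $I_0',I_1'$ likewise, and let $\ell_{ij}$ be the length of $I_i\cap I_j'$. Set
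$$H(z)=\ell_{00}+\ell_{01}p'^k+\ell_{10}p^k+\ell_{11}z^k,$$
$$K(z)=\ell_{00}(1-p-p'+ktt')+\ell_{01}(t-p'^{k+1})+\ell_{10}(t'-p^{k+1})+\ell_{11}\frac{1-p^{k+1}-p'^{k+1}}{k+1}+\int_0^zH.$$
The equation $1-p-p'+z=tt'e^{H(z)}$ has a unique solution $z\in[0,p\wedge p']$ (Lemma 11). With this $z$, define
$$\Sigma(a,a')=K(z)+tt'\bigl(e^{H(z)}(1-H(z))-1\bigr).$$

If $r\le r'$ and $s\le s'$, then Lemma 5 gives $p\le p'$ and $H(p)=-\log t$. In that case $z=p$, and
$$\Sigma(a,a')=t'\bigl(krt+(s\wedge r')+p+\log t\bigr)+(s-r')_+\frac{1-p'^{k+1}}{k+1}.\tag{3}$$

Put $\gamma=1/(4(k+1)^2)$. Call a signed Radon measure $\nu$ on $\mathcal A$ *admissible* if $\int e^{-\gamma s}\,d|\nu|<\infty$ and $|\nu|$ gives no mass to the critical points.

**Theorem 2 (central limit theorem).** Let $\mathbb F$ be any field, possibly depending on $n$. Let $\nu$ be admissible and put $S_{\mathbb F}=\int T_{\mathbb F}\,d\nu$. Then
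$$\frac{S_{\mathbb F}-\mathbb ES_{\mathbb F}}{\sqrt N}\Longrightarrow\mathcal N(0,v),\qquad \frac{\operatorname{Var}S_{\mathbb F}}N\longrightarrow v:=\iint\Sigma\,d\nu\,d\nu .$$
Moreover, $\operatorname{Var}(S_{\mathbb F}-S_{\mathbb R})=o(N)$.

Finitely supported measures $\nu$ give joint convergence at any finite set of regular points.

**Corollary 3.** The following hold over every field.

(a) Let $r>0$, and suppose that $a=(0,s)$ and $a'=(r,r\vee s)$ are regular. Then $(\beta^{r,s}-\mathbb E\beta^{r,s})/\sqrt N$ converges to a centered normal law. Its variance is $\Sigma(a,a)-2\Sigma(a,a')+\Sigma(a',a')>0$, with each term given by (3).

(b) Let $f\in C^2([0,\infty)^2)$ have polynomially bounded first and second derivatives. Then $\sum_if(b_i,d_i)$, centered and divided by $\sqrt N$, has a (possibly degenerate) normal limit. This includes the lifetime sum $\sum_i(d_i-b_i)$.

(c) Give the simplices the uniform $[0,1]$ weights $\kappa(\sigma)/n$. Let $M_n$ be the least weight of a spanning acycle, that is, a set of simplices whose boundaries form a basis of $Z$. Then $n(M_n-\mathbb EM_n)/\sqrt N\Rightarrow\mathcal N(0,v_k)$, where, with $p_s=p_{(0,s)}$,
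$$v_k=2\iint_{0<s<s'}\Bigl[\frac{s(1-p_{s'}^{k+1})}{k+1}+(1-p_{s'})\bigl(p_s+\log(1-p_s)\bigr)\Bigr]ds\,ds'\in(0,\infty).$$

**Corollary 4.** Let $k\ge2$ and let $\mathbb F$ be any field. If $s<c_k^*$, then with high probability $H_k(Y(s);\mathbb F)$ is spanned by boundaries of $(k+1)$-dimensional simplices. If $s>c_k^*$, then $\dim H_k(Y(s);\mathbb F)/N$ converges in probability to a positive constant independent of $\mathbb F$.

Theorem 1 includes the critical points. We make no claim about fluctuations at those points, and we do not treat the other multiparameter models of [HK2].

### Methods

The rank inequality in Section 3 uses a cavity computation in the style of Aizenman, Sims and Starr [ASS], together with random pinning. Both were used for rank problems in [CEGHR]. In our setting the positions of the entries of a row are strongly dependent. We handle this with a pinning lemma that needs only small codegrees, and with the AM–GM inequality.

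For Theorem 2, convexity shows that one of two local bounds on the effect of adding a simplex is asymptotically exact. This resembles the Maxwell construction of coding theory [MMU]. Deducing normality from such locality is a familiar strategy [C, KTY]. We implement it with a Poisson covariance identity, in the spirit of [PSTU].

## 2. Preliminaries

### The variational problem

**Lemma 5.**

(a) Every maximizer $p$ of $G_a$ is the smallest or the largest solution in $[0,1]$ of
$$p=1-e^{-r-cp^k},\tag{4}$$
and satisfies $kcp^{k-1}(1-p)\le1$.

(b) If $a\le a'$ coordinatewise and $a\ne a'$, then every maximizer of $G_a$ is at most every maximizer of $G_{a'}$.

(c) If $k=1$ or $c=0$, then $a$ is regular. For each $r$, at most one point $(r,s)$ is critical.

*Proof.* We have
$$G_a'(p)=r+cp^k+\log(1-p),\qquad (1-p)G_a''(p)=kcp^{k-1}(1-p)-1.$$
Since $G_a'(0)\ge0$ and $G_a'(1-)=-\infty$, a maximizer satisfies $G_a'=0$, which is (4), and $G_a''\le0$.

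The function $G_{a'}-G_a$ has derivative $(r'-r)(1-p^k)+(s'-s)p^k$. Under the hypothesis of (b) it is strictly increasing, which proves (b).

If $k=1$ or $c=0$, then $G_a'$ is strictly concave with $G_a'(0)\ge0$. It has at most two zeros, and the maximizer is unique.

Otherwise $p^{k-1}(1-p)$ increases strictly up to $(k-1)/k$ and then decreases strictly. So $G_a''$ has at most two zeros and $G_a'$ has at most three. If $G_a'$ has three zeros, then $G_a''>0$ at the middle one, and $(k-1)/k$ lies strictly between the outer two. This proves (a). Two distinct maximizers have a third zero of $G_a'$ between them, so they lie on opposite sides of $(k-1)/k$. By (b), for fixed $r$ this can happen for only one $s$. ∎

### Poisson representation

Give each simplex an independent Poisson process on $[0,n)$ of intensity $du/(n-u)$. Its first point is uniform on $[0,n]$, and we take it to be $\kappa(\sigma)$. Let $\Pi$ be the resulting process of points $(\sigma,u)$.

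Let $E_\sigma\subset C$ be the span of the $k+1$ facets of $\sigma$, and put
$$L_a=C_r+B_s,\qquad Q(a)=\dim C/L_a.$$
A point $(\sigma,u)$ contributes $E_\sigma$ to $L_a$ if $u\le r$, and contributes $\partial\sigma$ if $r<u\le s$.

We use three standard facts about a Poisson process $\Pi$ of finite intensity $\mu$ [LaP, Chapters 4, 18 and 20]. The first is the Mecke formula,
$$\mathbb E\sum_{\omega\in\Pi}f(\omega,\Pi)=\int\mathbb Ef(\omega,\Pi+\delta_\omega)\,\mu(d\omega).$$
For the other two, put $\nabla_\omega F(\Pi)=F(\Pi+\delta_\omega)-F(\Pi)$. Form $\Pi^\theta$ by keeping each point of $\Pi$ with probability $\theta$ and adding an independent Poisson process of intensity $(1-\theta)\mu$. Then bounded functionals satisfy
$$\operatorname{Cov}(F,F')=\int_0^1\!\!\int\mathbb E\bigl[\nabla_\omega F(\Pi)\,\nabla_\omega F'(\Pi^\theta)\bigr]\mu(d\omega)\,d\theta,\tag{5}$$
$$\operatorname{Var}F\le\int\mathbb E(\nabla_\omega F)^2\,\mu(d\omega).\tag{6}$$

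**Lemma 6.** With constants depending only on $k$,
$$0\le Q(a)-T(a)\le kN/n,\qquad \operatorname{Var}(Q(a)-T(a))=O(N/n),\qquad \operatorname{Var}T(a)=O(Ne^{-2\gamma s}).$$

*Proof.* Suppose that subspaces of dimension at most $k+1$ of a finite-dimensional space are sampled by a Poisson process of intensity $\lambda\mu$. Let $X_\lambda$ be the codimension of their sum. The dimension gained by adding a subspace decreases as the sum grows, so $\mathbb EX_\lambda$ is convex in $\lambda$. By (6),
$$\operatorname{Var}X_1\le-(k+1)\frac{d}{d\lambda}\mathbb EX_\lambda\Big|_{\lambda=1}\le2(k+1)\,\mathbb EX_{1/2}.\tag{7}$$

Since $Z\cap L_a=Z_r+B_s$, we have $Q(a)-T(a)=\dim\partial C/\partial C_r$. Also $\dim\partial C=\binom{n-1}{k-1}=kN/n$. Together with (7), this proves the first two claims.

For the third, assume $s<n$, since otherwise $T(a)=0$. Let $B\subset Z$ be a subspace. For each vertex, the boundaries of the simplices containing it form a basis of $Z$, so at least $\dim Z/B$ of them lie outside $B$. Hence at least $\frac n{k+1}\dim Z/B$ simplices have $\partial\sigma\notin B$ (compare [HS]). If $B$ is spanned by boundaries sampled with intensity $u/n$ each, it follows that
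$$\frac d{du}\mathbb E\dim Z/B\le-\frac{\mathbb E\dim Z/B}{k+1},\qquad\text{so}\qquad \mathbb E\dim Z/B\le Ne^{-u/(k+1)}.$$

Put $x=e^{-s/(2(k+1))}$. Applying (7) to $Q(a)$ and using the first two claims gives $\operatorname{Var}T(a)=O(N(x+1/n))$. Also $\operatorname{Var}T(a)\le N\,\mathbb ET(a)\le Nn^kx$. The claim follows because $\min(1/n,n^kx)\le x^{1/(k+1)}=e^{-2\gamma s}$. ∎

## 3. A rank inequality over arbitrary fields

Let $V$ be a finite set and let $(v_e)$ be a finite family of nonzero vectors in $\mathbb F^V$, with weights $w_e\ge0$. In set notation, the index $e$ stands for the support of $v_e$. We write $\mathbf 1_x$ for a unit vector, and $\mathbb F^A$ for the span of the $\mathbf 1_x$ with $x\in A$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.

**Theorem 7.** For all $m$, $D$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds over every field. Suppose that
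$$|e|\le m,\qquad\sum_{e\ni x}w_e\le D,\qquad\sum_{e\ni x,y}w_e\le\delta$$
for all $e$, all $x$, and all $y\ne x$. Sample each $e$ independently $\operatorname{Poisson}(w_e)$ times. Then the expected codimension of the span of the sampled vectors is at most
$$\sum_{x\in V}\max_{0\le p\le1}g_x(p)+\varepsilon|V|,\qquad\text{where}\quad g_x(p)=(1-p)\bigl(1-\log(1-p)\bigr)-\sum_{e\ni x}w_e\frac{1-p^{|e|}}{|e|}.$$

The proof occupies the rest of this section.

### Step 1: interpolation

Fix a small $\eta>0$. For each $x$, add a new index with vector $\mathbf 1_x$ and weight $\eta$, called the *pin* at $x$. This lowers the expected codimension by at most $\eta|V|$ and does not increase any $g_x$. After replacing $D$ by $D+1$, we may thus assume that the family contains the pins.

Constants in $O(\cdot)$ may depend on $m,D,\eta$. The notation $o(\cdot)$ refers to $\delta\to0$ with $m,D,\eta$ fixed, uniformly in all other data.

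For $0<\alpha\le1$, let $U\subset V$ contain each element independently with probability $\alpha$. Independently, let $\mathcal P$ be a Poisson process on the indices with intensities $\tilde w_e=\alpha^{1-|e|}w_e$. For $A\subset V$, put
$$L(A)=\operatorname{span}\{v_e:e\in\mathcal P,\ e\subset A\},\qquad X(A)=|A|-\dim L(A),$$
and let $\varphi(\alpha)=\mathbb EX(U)$. We must bound $\varphi(1)$.

The derivative of $\mathbb EX(U)$ in $\tilde w_e$ is $-\alpha^{|e|}\,\mathbb P(v_e\notin L(U\cup e))$. Hence
$$\varphi'(\alpha)=\sum_x\mathbb E\bigl[X(U+x)-X(U-x)\bigr]+\sum_e(|e|-1)\,w_e\,\mathbb P\bigl(v_e\notin L(U\cup e)\bigr).\tag{8}$$
In particular $\varphi'\le(1+D)|V|$. Also $\varphi(\eta)\le\eta|V|$ and $\max g_x\ge g_x(1)=0$. Since $\eta$ is arbitrary, it suffices to prove
$$\varphi'(\alpha)\le\sum_x\max g_x+o(|V|)\qquad\text{for }\eta\le\alpha\le1-\eta.\tag{9}$$
In this range, $\sum_{e\ni x}\tilde w_e=O(1)$ and $\sum_{e\ni x,y}\tilde w_e=O(\delta)$.

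### Step 2: pinning removes short relations

For $S\subset V$, put $L^S=L(U\setminus S)$. Let $\mathcal P_S$ consist of the points of $\mathcal P$ that meet $S$, counted with multiplicity. Note that $\mathcal P_S$ is independent of $L^S$. Let $\Gamma(S)=\bigcup_{e\in\mathcal P_S}(e\setminus S)$. Call $S$ *good* if both of the following hold, and *bad* otherwise.

1. Each point of $\mathcal P_S$ meets $S$ in exactly one element, and no two of these points share an element outside $S$.
2. The vectors $\mathbf 1_y$ with $y\in\Gamma(S)$ and $\mathbf 1_y\notin L^S$ are linearly independent modulo $L^S$.

**Lemma 8.** Summing over all indices $f$, we have $\sum_fw_f\,\mathbb P(f\text{ is bad})=o(|V|)$. In particular, by considering the pins, $\sum_x\mathbb P(\{x\}\text{ is bad})=o(|V|)$.

*Proof.* The expected number of points meeting $f$ in two or more elements is $O(\delta)$. So is the expected number of pairs of points that meet $f$ and share an element outside $f$. Since $\sum_fw_f\le D|V|$, failures of condition 1 contribute $O(\delta|V|)$.

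For $R\subset V$ and $y\notin R$, define
$$s_y(R)=\mathbb P\bigl(\mathbf 1_y\in L(U\cup R)+\mathbb F^R\bigr)-\mathbb P\bigl(\mathbf 1_y\in L(U\setminus R)\bigr)\ge0.$$
If condition 2 fails for $f$, there are $e\in\mathcal P_f$ and $y\in e\setminus f$ such that
$$\mathbf 1_y\notin L^f\quad\text{and}\quad\mathbf 1_y\in L^f+\mathbb F^{\Gamma(f)-y}.$$
For any fixed $R\supset f$ we have $L(U\setminus R)\subset L^f\subset L(U\cup R)$. By independence, the displayed event therefore has conditional probability at most $s_y((f\cup\Gamma(f))-y)$ given $\mathcal P_f$.

Fix an integer $M$. Markov's inequality gives $\mathbb P(|\mathcal P_f|>M)=O(1/M)$. The Mecke formula then gives
$$\sum_fw_f\,\mathbb P(\text{condition 2 fails for }f)\le O(|V|/M)+\sum_y\int s_y\,d\mu_y,\tag{10}$$
where $\mu_y$ is the following deterministic measure on subsets of $V-y$:
$$\mu_y(\cdot)=\sum_{e\ni y}\ \sum_{f:\ y\notin f,\ f\cap e\ne\emptyset}\tilde w_ew_f\,\mathbb P\bigl((e\cup f\cup\Gamma(f))-y\in\cdot\,,\ |\mathcal P_f|\le M\bigr).$$

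This measure has mass $O(1)$ and is supported on sets of size at most $b=m(M+2)$. For every $z\ne y$ we have $\mu_y\{R:z\in R\}=O(\delta)$, as one sees from three cases:

- If $z\in e$, then $e$ contains both $y$ and $z$. Such $e$ have total weight $O(\delta)$.
- If $z\in f\setminus e$, then $f$ contains $z$ and an element of $e$. For each $e$, such $f$ have total weight $O(\delta)$.
- For each $f$, the event $z\in\Gamma(f)$ has probability $O(\delta)$.

Consequently $(\mu_y\otimes\mu_y)\{(R,R'):R\cap R'\ne\emptyset\}=O(b\delta)$.

Let $A_R^+$ be the event that $R\subset U$ and the pin at every element of $R$ is sampled. Let $A_R^-$ be the event that $R\cap U=\emptyset$. Put
$$\zeta_R=\frac{1\{A_R^+\}}{\mathbb P(A_R^+)}-\frac{1\{A_R^-\}}{\mathbb P(A_R^-)}.$$
Given $A_R^+$, the space $L(U)$ has the law of $L(U\cup R)+\mathbb F^R$. Given $A_R^-$, it has the law of $L(U\setminus R)$. Thus $s_y(R)=\mathbb E[\zeta_R\,1\{\mathbf 1_y\in L(U)\}]$.

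The variables $\zeta_R$ are centered, and they are independent for disjoint sets $R$. For $|R|\le b$ we have $\mathbb E\zeta_R^2\le2(\eta(1-e^{-\eta}))^{-b}$. By Cauchy–Schwarz,
$$\int s_y\,d\mu_y\le\Bigl(\iint\mathbb E[\zeta_R\zeta_{R'}]\,\mu_y(dR)\,\mu_y(dR')\Bigr)^{1/2}=O_M(\sqrt\delta).$$
Insert this in (10), let $\delta\to0$, and then let $M\to\infty$. ∎

### Step 3: three estimates

Write $L^x=L^{\{x\}}$, and define
$$\xi_x=\sum_{e\ni x}\tilde w_e\,1\{\mathbb F^{e-x}\subset L^x\},\qquad W_x=1-\exp(-\xi_x),\qquad\pi_e=\mathbb P\bigl(\mathbb F^e\subset L(U\cup e)\bigr).$$
Let $A_x$ count the points $e\ni x$ of $\mathcal P$ with $\mathbb F^{e-x}\subset L^x$. These necessarily satisfy $e-x\subset U$. Let $A_x'$ count the other points $e\ni x$ with $e-x\subset U$. Given $L^x$, the variable $A_x$ is Poisson with mean $\xi_x$. Also $\mathbb E(A_x+A_x')=\sum_{e\ni x}w_e$.

*Adding a coordinate.* Modulo $L^x$, each point counted by $A_x$ gives a nonzero multiple of $\mathbf 1_x$. If $\{x\}$ is good, the points counted by $A_x'$ give vectors that are independent modulo $L^x+\mathbb F\mathbf 1_x$. In that case
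$$X(U+x)-X(U-x)=1\{A_x=0\}-A_x'.$$
The left side is always at most $1$, and $\mathbb E(A_x')^2=O(1)$. So Lemma 8 and Cauchy–Schwarz give
$$\sum_x\mathbb E\bigl[X(U+x)-X(U-x)\bigr]\le\sum_x\mathbb E[1-W_x+\xi_x]-\sum_e|e|w_e+o(|V|).\tag{11}$$

*A lower bound on $\pi_e$.* For $x\in e$, the event $\mathbb F^e\subset L(U+x)$ forces $e-x\subset U$. Hence $w_e\pi_e=\tilde w_e\,\mathbb P(\mathbb F^e\subset L(U+x))$. This event occurs whenever $\mathbb F^{e-x}\subset L^x$ and $A_x>0$. Summing over $e\ni x$ gives
$$\sum_{e\ni x}w_e\pi_e\ge\mathbb E[\xi_xW_x].\tag{12}$$

*An upper bound on $\pi_f$.* Suppose that $f$ is good, $x\in f$, and $\mathbf 1_x\in L(U\cup f)$. Write $\mathbf 1_x$ as an element of $L^f$ plus a linear combination of the $v_e$ with $e\in\mathcal P_f$. Delete the coordinates in $f$ from this identity. By conditions 1 and 2, the coefficient of $v_e$ vanishes unless $\mathbb F^{e\setminus f}\subset L^f$. The coordinate $x$ of the original identity then shows that
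$$\text{some point }e\in\mathcal P\text{ has }e\cap f=\{x\}\text{ and }\mathbb F^{e-x}\subset L^f.$$
Given $L^f$, these events are independent for different $x\in f$. Their conditional probabilities are $1-\exp(-\xi_x^f)$, where
$$\xi_x^f=\sum_{e:\ e\cap f=\{x\}}\tilde w_e\,1\{\mathbb F^{e-x}\subset L^f\}.$$
Since $L^f\subset L^x$, we have $\xi_x^f\le\xi_x$. By the AM–GM inequality,
$$\pi_f\le\mathbb E\prod_{x\in f}W_x+\mathbb P(f\text{ is bad})\le\frac1{|f|}\sum_{x\in f}\mathbb EW_x^{|f|}+\mathbb P(f\text{ is bad}).\tag{13}$$

### Step 4: conclusion

In (8), we have $\mathbb P(v_e\notin L(U\cup e))\le1-\pi_e$. Apply (11), and then (12), (13) and Lemma 8:
$$\begin{aligned}\varphi'(\alpha)&\le\sum_x\mathbb E[1-W_x+\xi_x]-\sum_e|e|w_e\pi_e-\sum_ew_e(1-\pi_e)+o(|V|)\\&\le\sum_x\mathbb E\Bigl[(1-W_x)(1+\xi_x)-\sum_{e\ni x}w_e\frac{1-W_x^{|e|}}{|e|}\Bigr]+o(|V|).\end{aligned}$$
Since $\xi_x=-\log(1-W_x)$, the last bracket equals $g_x(W_x)$. This proves (9) and Theorem 7. ∎

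## 4. Proof of Theorem 1

Independently for all simplices, sample $E_\sigma$ with Poisson intensity $r/n$ and $\partial\sigma$ with Poisson intensity $c/n$. Let $L$ be the span of everything sampled, and put $\Psi_n(r,c)=N^{-1}\mathbb E\dim C/L$. For any simplex $\sigma$, symmetry gives
$$-\partial_r\Psi_n=\frac{n-k}{(k+1)n}\,\mathbb E\dim(L+E_\sigma)/L,\qquad-\partial_c\Psi_n=\frac{n-k}{(k+1)n}\,\mathbb P(\partial\sigma\notin L).\tag{14}$$
So $\Psi_n$ is $1$-Lipschitz and convex in each variable separately. For $n>s$, the space $L_a$ has the law of $L$ with parameters
$$r_n=n\log\frac n{n-r}\to r,\qquad c_n=n\log\frac{n-r}{n-s}\to c.$$

**Proposition 9.** For any sequence of fields, $\Psi_n(r,c)\to\psi(r,r+c)$.

*Proof.* Put $a=(r,r+c)$ and $q=e^{-r}$.

*Upper bound.* Condition on the sampled spaces $E_\sigma$, and let $V$ be the set of facets that lie in none of them. Apply Theorem 7 to the nonzero projections of the vectors $\partial\sigma$ onto $\mathbb F^V$, each with weight $c/n$. Two facets lie in at most one common simplex, so the hypotheses hold for large $n$ with $m=k+1$ and $D=c$.

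For $\tau\in V$ and $\sigma\supset\tau$, let $j(\sigma)$ be the number of other facets of $\sigma$ that lie in $V$. Then
$$g_\tau(p)=(1-p)\bigl(1-\log(1-p)\bigr)-\frac cn\sum_{\sigma\supset\tau}\int_p^1x^{j(\sigma)}\,dx.$$
For fixed $i$, any $i$ distinct facets lie in $in-O(1)$ simplices altogether. So they all belong to $V$ with probability $q^i+o(1)$. Distinct simplices containing $\tau$ share no other facet. By Chebyshev's inequality, given $\tau\in V$, the empirical distribution of the $j(\sigma)$ converges in probability to $\operatorname{Bin}(k,q)$. Thus $g_\tau$ converges uniformly, in probability, to
$$(1-p)\bigl(1-\log(1-p)\bigr)-c\int_p^1(1-q+qx)^k\,dx=q^{-1}G_a(1-q+qp).$$
Since $0\le\max g_\tau\le1$ and $\mathbb P(\tau\in V)\to q$, we obtain $\limsup\Psi_n(r,c)\le\psi(a)$.

*Lower bound.* The case $c=0$ is immediate, since then $\Psi_n\to q=\psi(a)$. Let $c>0$. The space $L_a$ is spanned by the rows of an integer matrix, so $Q_{\mathbb F}(a)\ge Q_{\mathbb R}(a)$.

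Mészáros [M, Lemmas 3.2(a) and 3.4] proved that $Q_{\mathbb R}(a)/N$ converges in probability to the constant that he denotes by $q\lambda_{q,c}$. After the substitution $p=1-qt$ in his definition, this constant is the maximum over $p\in[1-q,1]$ of
$$\Phi(p)=e^{-r-cp^k}+cp^k(1-p)-\frac c{k+1}(1-p^{k+1}).$$
We have $\Phi'(p)=kcp^{k-1}(1-p-e^{-r-cp^k})$. The last factor is nonnegative at $1-q$ and negative at $1$, so the maximum is attained at a solution of (4). All solutions of (4) lie in $[1-q,1]$, and $\Phi=G_a$ at each of them. Hence the constant equals $\psi(a)$, which also justifies the form of (2).

Therefore $\liminf\Psi_n(r_n,c_n)\ge\psi(a)$, and the Lipschitz bound finishes the proof. ∎

By Proposition 9 and Lemma 6, both $Q_{\mathbb F}(a)/N$ and $T_{\mathbb F}(a)/N$ converge in probability to $\psi(a)$ for each field. These quantities depend only on the characteristic.

It remains to handle all large characteristics together. The integer matrix defining $L_a$ has rows of Euclidean norm at most $\sqrt{k+1}$. By Hadamard's inequality, the product of its nonzero invariant factors is at most $(k+1)^{N/2}$. In characteristic $\mathfrak p>0$, the difference $Q_{\mathbb F}(a)-Q_{\mathbb R}(a)$ counts the nonzero invariant factors divisible by $\mathfrak p$. So, deterministically,
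$$0\le Q_{\mathbb F}(a)-Q_{\mathbb R}(a)\le\frac{N\log(k+1)}{2\log\mathfrak p}.$$
For each $\varepsilon>0$, the right side is below $\varepsilon N$ for all but finitely many primes. Together with Lemma 6 and (1), this proves Theorem 1. ∎

## 5. Proof of Theorem 2

The field may depend on $n$ throughout this section. Fix $M<\infty$ and, until the final step, consider only parameters with $s\le M$. Restrict $\Pi$ to times at most $M$, and let $\mu$ be its intensity. Its total mass per unit time is $(1+o(1))N/(k+1)$. Put
$$\Delta^a_{\sigma,u}=-\nabla_{(\sigma,u)}Q(a)=\begin{cases}\dim(L_a+E_\sigma)/L_a,&u\le r,\\1\{\partial\sigma\notin L_a\},&r<u\le s,\\0,&u>s.\end{cases}$$
We compare this with the following function of $\mathbf x\in\{0,1\}^{k+1}$:
$$h_a(u,\mathbf x)=\begin{cases}\sum_i(1-x_i),&u\le r,\\1-\prod_ix_i,&r<u\le s,\\0,&u>s.\end{cases}$$

### The effect of one simplex is local

Explore from $\sigma$ to depth $j$ as follows. The $k+1$ facets of $\sigma$ are the roots, at depth $0$. The children of a facet $\tau$ at depth less than $j$ are the points $(\sigma',u')$ with $\sigma'\supset\tau$, except the point through which $\tau$ was reached. The children of such a point are the other $k$ facets of $\sigma'$, at depth one more than $\tau$. Call the exploration *proper* if no facet is listed twice.

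Each facet lies in $n-k$ simplices, and two facets lie in at most one common simplex. So once $i$ facets have been listed, at most $i$ of the simplices containing the current facet contain another listed facet. Their total intensity is $O(i/n)$.

It follows that, for fixed $j$, the exploration is proper with probability tending to one, and converges in total variation to $k+1$ independent Poisson trees. In each tree, the times of the children of a facet form a rate one Poisson process on $[0,M]$. The same argument applies jointly to two disjoint simplices and gives independent limits.

Given $a$, label the explored facets as follows. All facets at depth $j$ receive the same *boundary value*, $0$ or $1$. A facet at smaller depth gets label $1$ exactly when it has

- a child of time at most $r$, or
- a child of time in $(r,s]$ whose $k$ children all have label $1$.

In the limiting tree, a root has label $1$ with probability $p_j$, where $p_0$ is the boundary value and $p_{j+1}=1-\exp(-r-cp_j^k)$. This sequence converges to the smallest solution of (4) if $p_0=0$, and to the largest if $p_0=1$.

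For regular $a$, Lemma 5(a) lets us choose the boundary value so that $p_j\to p_a$. With this choice, let $\mathbf x^j(\sigma)$ be the vector of root labels. It does not depend on the field.

**Lemma 10.** For regular $a$ and $0<u\le M$,
$$\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb E\bigl|\Delta^a_{\sigma,u}-h_a(u,\mathbf x^j(\sigma))\bigr|=0.$$

*Proof.* We first show that the difference has a fixed sign on proper explorations.

Suppose that the boundary value is $0$. By induction from the leaves, every facet with label $1$ belongs to $L_a$. Hence $\Delta^a_{\sigma,u}\le h_a(u,\mathbf x^j)$.

Suppose that the boundary value is $1$, and let $\tau$ be a root with label $0$. A facet with label $0$ has depth less than $j$ and no child of time at most $r$. Each of its children of time in $(r,s]$ has a child with label $0$. Starting from $\tau$, choose one such facet for each such child point, and continue recursively. Let $S$ consist of $\tau$ and the chosen facets.

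By properness, every point of time at most $s$ that contains a facet of $S$ has time greater than $r$ and contains exactly two facets of $S$. Working outward from $\tau$, we can therefore assign values $\pm1$ to the facets of $S$ so that the resulting linear functional on $C$ vanishes on $L_a$. This functional is nonzero on $\tau$ and zero on the other roots. One such functional exists for every root with label $0$, so $\Delta^a_{\sigma,u}\ge h_a(u,\mathbf x^j)$.

It now suffices to compare expectations. The function $\psi(r,r+c)$ is a maximum of functions affine in $(r,c)$, and the maximizer $p=p_a$ is unique. By compactness, maximizers at nearby parameters tend to $p$. So the partial derivatives in $r$ and $c$ exist and equal $-(1-p)$ and $-(1-p^{k+1})/(k+1)$.

When convex functions converge pointwise, their derivatives converge along any sequence tending to an interior point at which the limit is differentiable. Apply this to $\Psi_n(\cdot,c_n)$ if $r>0$, and to $\Psi_n(r_n,\cdot)$ if $c>0$. Proposition 9 and (14) give
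$$\mathbb E\Delta^a_{\sigma,u}\longrightarrow\begin{cases}(k+1)(1-p),&0<u\le r,\\1-p^{k+1},&r<u\le s.\end{cases}\tag{15}$$
The expectation of $h_a(u,\mathbf x^j)$ tends to the same expressions with $p_j$ in place of $p$. Since $p_j\to p$, the lemma follows. ∎

### Two correlated copies

**Lemma 11.** Let $a,a'$ be regular. For each $\theta\in[0,1]$, the equation
$$1-p-p'+z=tt'e^{\theta H(z)}\tag{16}$$
has a unique solution $z_\theta\in[0,p\wedge p']$, and $z_\theta$ is continuous in $\theta$. Moreover,
$$J_n(a,a',\theta):=\frac1N\int\Delta^a_\omega(\Pi)\,\Delta^{a'}_\omega(\Pi^\theta)\,\mu(d\omega)\longrightarrow K(z_\theta)\quad\text{in }L^1,$$
and $\int_0^1K(z_\theta)\,d\theta=\Sigma(a,a')$.

*Proof. Uniqueness.* If $\ell_{11}=0$ or $p\wedge p'=0$, uniqueness is clear. Otherwise, for $0\le z<p\wedge p'$,
$$H(z)<r'+(s'-r')p'^k=-\log t'.$$
The derivative of the right side of (16) then satisfies
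$$\theta tt'e^{\theta H(z)}k\ell_{11}z^{k-1}<tkcp^{k-1}\le1$$
by Lemma 5(a), which gives uniqueness. In all cases, the same estimates with weak inequalities bound this derivative by $\theta$ on $[0,p\wedge p']$.

*Existence.* Explore $\Pi\cup\Pi^\theta$. Its points are common to both copies, in the first only, or in the second only, with relative intensities $\theta$, $1-\theta$ and $1-\theta$. Compute labels $\mathbf x^j$ from $(\Pi,a)$ and $\mathbf x'^j$ from $(\Pi^\theta,a')$. In the tree limit, the $k+1$ pairs of root labels are independent and identically distributed. Let $z^{(j)}$ be the probability that both labels of a root equal $1$.

Consider a root at exploration depth $j+1$. Its children that force label $1$ in both copies form a Poisson family of mean $\theta H_j(z^{(j)})$, where $H_j$ is $H$ with $p_j,p_j'$ in place of $p,p'$. By inclusion–exclusion of intensities, the probability that both labels are $0$ is
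$$1-p_{j+1}-p'_{j+1}+z^{(j+1)}=(1-p_{j+1})(1-p'_{j+1})\,e^{\theta H_j(z^{(j)})}.$$
The right side of (16) is continuous and nondecreasing in $z$. Hence $\liminf z^{(j)}$ and $\limsup z^{(j)}$ both solve (16), and both lie in $[0,p\wedge p']$. So $z_\theta$ exists and $z^{(j)}\to z_\theta$. Continuity in $\theta$ follows from uniqueness and compactness.

*Convergence of $J_n$.* Suppose that the pairs $(x_i,x_i')$ are independent, with means $p,p'$ and $\mathbb Ex_ix_i'=z$. Then $\mathbb E[h_a(u,\mathbf x)h_{a'}(u,\mathbf x')]$ equals
$$\begin{array}{ll}(k+1)(1-p-p'+z+ktt')&\text{on }I_0\cap I_0',\\(k+1)\bigl(t-(p'-z)p'^k\bigr)&\text{on }I_0\cap I_1',\\(k+1)\bigl(t'-(p-z)p^k\bigr)&\text{on }I_1\cap I_0',\\1-p^{k+1}-p'^{k+1}+z^{k+1}&\text{on }I_1\cap I_1',\end{array}$$
and vanishes elsewhere. Its integral over $u$ is $(k+1)K(z)$.

For fixed $j$ and $u$, consider the average over $\sigma$ of $h_a(u,\mathbf x^j(\sigma))\,h_{a'}(u,\mathbf x'^j(\sigma))$. Its variance tends to zero, because almost all pairs of simplices are disjoint and disjoint simplices have asymptotically independent explorations. So it converges in $L^1$ to its expectation in the tree. Let $j\to\infty$, apply Lemma 10 to each copy, and integrate over $u$ by bounded convergence. This gives $J_n\to K(z_\theta)$ in $L^1$.

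*The integral.* By the derivative bound above and the implicit function theorem, $z_\theta$ is continuously differentiable for $\theta<1$. Put $y_\theta=1-p-p'+z_\theta$. Since $K'=H$ and $\log(y_\theta/(tt'))=\theta H(z_\theta)$,
$$\frac d{d\theta}\Bigl[\theta K(z_\theta)+y_\theta-y_\theta\log\frac{y_\theta}{tt'}\Bigr]=K(z_\theta).$$
Integrating from $0$ to $1$, with $y_0=tt'$, gives $\Sigma(a,a')$. ∎

### Normal convergence

First let $\nu$ be supported in $\{s\le M\}$, and put $F=N^{-1/2}\int(Q-\mathbb EQ)\,d\nu$. By Lemma 11 and bounded convergence,
$$V_n:=\int_0^1\!\!\int\nabla_\omega F(\Pi)\,\nabla_\omega F(\Pi^\theta)\,\mu(d\omega)\,d\theta=\int_0^1\!\!\iint J_n\,d\nu\,d\nu\,d\theta\longrightarrow v\quad\text{in }L^1.$$
By (5), $\operatorname{Var}F=\mathbb EV_n\to v$.

Let $\chi_n(\lambda)=\mathbb Ee^{i\lambda F}$. Since $|\nabla_\omega F|=O(N^{-1/2})$,
$$\nabla_\omega e^{i\lambda F}=i\lambda e^{i\lambda F}\nabla_\omega F+O(\lambda^2/N).$$
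The measure $\mu$ has mass $O(N)$. So (5) gives, locally uniformly in $\lambda$,
$$\chi_n'(\lambda)=i\operatorname{Cov}(e^{i\lambda F},F)=-\lambda\,\mathbb E[e^{i\lambda F}V_n]+O(\lambda^2N^{-1/2})=-\lambda v\chi_n(\lambda)+o(1).$$
Since $\chi_n(0)=1$, it follows that $\chi_n(\lambda)\to e^{-v\lambda^2/2}$.

The labels do not depend on the field. So by Lemma 10, the values of $\Delta^a_{\sigma,u}$ over $\mathbb F$ and over $\mathbb R$ differ by $o(1)$ in $L^2$. Then (6) gives $\operatorname{Var}(F_{\mathbb F}-F_{\mathbb R})\to0$. By Lemma 6, replacing $Q$ by $T$ changes $F$ by $O(n^{-1/2})$ in $L^2$. This proves the theorem for compactly supported $\nu$.

For general admissible $\nu$, Lemma 6 and Minkowski's inequality give
$$\Bigl\|N^{-1/2}\int_{s>M}(T-\mathbb ET)\,d\nu\Bigr\|_2=O\Bigl(\int_{s>M}e^{-\gamma s}\,d|\nu|\Bigr),$$
uniformly in $n$ and the field. The compact case shows that $\Sigma(a,a')=\lim\operatorname{Cov}(T(a),T(a'))/N$, which is $O(e^{-\gamma(s+s')})$. Letting $M\to\infty$ completes the proof. ∎

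## 6. Proofs of the corollaries

**Corollary 3(a).** By (1), we can apply Theorem 2 with $\nu=\delta_a-\delta_{a'}$. It remains to show that the variance is positive. It equals $\int_0^1\rho(\theta)\,d\theta$, where
$$\rho(\theta)=\lim_{n\to\infty}\int\mathbb E\bigl[\nabla_\omega F(\Pi)\,\nabla_\omega F(\Pi^\theta)\bigr]\mu(d\omega).$$
The function $\rho$ is continuous by Lemma 11. It is nonnegative because $\Pi$ and $\Pi^\theta$ are independent and identically distributed given their common points.

With probability bounded away from zero, no point of time at most $r\vee s$ contains a facet of $\sigma$. On this event $\Delta^{a'}_{\sigma,u}-\Delta^a_{\sigma,u}\ge k$ for all $u\le r$. Hence $\rho(1)>0$, and the variance is positive. ∎

**Corollary 3(b).** The fundamental theorem of calculus gives
$$\begin{aligned}\sum_if(b_i,d_i)={}&f(0,0)\dim Z+\int_0^\infty\partial_1f(r,0)\,T(r,r)\,dr+\int_0^\infty\partial_2f(0,s)\,T(0,s)\,ds\\&+\int_0^\infty\!\!\int_0^\infty\partial_1\partial_2f(r,s)\,T(r,r\vee s)\,dr\,ds.\end{aligned}$$
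This is a constant plus $\int T\,d\nu$, where $\nu$ is admissible by Lemma 5(c). Apply Theorem 2. ∎

**Corollary 3(c).** By the greedy algorithm, the minimum spanning acycle contains exactly $T(0,s)$ simplices with $\kappa>s$. Thus $nM_n=\int_0^\infty T(0,s)\,ds$. Theorem 2 and (3) give the limit and the formula for $v_k$.

For positivity, take regular $a=(0,s)$ and $a'=(0,s')$ with $0<s<s'$. We have $K(z_\theta)\ge0$ because $J_n\ge0$. Also $z_0=pp'$, so
$$K(z_0)=\frac{s(1-p^{k+1})(1-p'^{k+1})}{k+1}>0.$$
Hence $\Sigma(a,a')>0$, and $v_k>0$. ∎

**Corollary 4.** The dimension of $H_k(Y(s))$ is the number of simplices of $Y(s)$ minus $\dim B_s$. By Theorem 1,
$$\frac{\dim H_k(Y(s);\mathbb F)}N\longrightarrow\frac s{k+1}-1+\psi(0,s)=\psi(0,s)-G_{(0,s)}(0)$$
in probability. This limit is positive for $s>c_k^*$.

Now let $0<s<c_k^*$. By Lemma 5(b), the point $(0,s)$ is regular with maximizer $0$. So (15) gives $\mathbb P(\partial\sigma\in B_s)\to0$. A simplex lies in the support of a $k$-cycle exactly when it is present and its boundary is spanned by the boundaries of the other present simplices. These two events are independent. The expected number of such simplices is therefore at most
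$$\binom n{k+1}\frac sn\,\mathbb P(\partial\sigma\in B_s)=o(n^k).$$

A *core* is a nonempty set of simplices in which every facet that occurs is covered at least twice. By [ALLM, Theorem 4.1], there is $\delta>0$ such that, with high probability, every minimal core in $Y(s)$ with at most $\delta n^k$ simplices contains the boundary of a $(k+1)$-dimensional simplex.

By Markov's inequality, with high probability every $k$-cycle has support of size at most $\delta n^k$. The support of a nonzero cycle is a core, so it contains such a boundary. A nonzero cycle of minimal support is then a multiple of that boundary. Cycles of minimal support span $H_k(Y(s);\mathbb F)$, which completes the proof. ∎

## References

[ASS] M. Aizenman, R. Sims, S. Starr, Extended variational principle for the Sherrington–Kirkpatrick spin-glass model, *Phys. Rev. B* 68 (2003).

[AL] L. Aronshtam, N. Linial, When does the top homology of a random simplicial complex vanish?, *Random Structures Algorithms* 46 (2015).

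[ALLM] L. Aronshtam, N. Linial, T. Łuczak, R. Meshulam, Collapsibility and vanishing of top homology in random simplicial complexes, *Discrete Comput. Geom.* 49 (2013); arXiv:1010.1400.

[C] S. Cao, Central limit theorems for combinatorial optimization problems on sparse Erdős–Rényi graphs, *Ann. Appl. Probab.* 31 (2021).

[CEGHR] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich, M. Rolvien, The rank of sparse random matrices, arXiv:1906.05757.

[HK1] M. Hino, S. Kanazawa, Asymptotic behavior of lifetime sums for random simplicial complex processes, arXiv:1802.00548.

[HK2] M. Hino, S. Kanazawa, Limit theorems for persistent homology of multiparameter complex processes, arXiv:2610.12197.

[HS] Y. Hiraoka, T. Shirai, Minimum spanning acycle and lifetime of persistent homology in the Linial–Meshulam process, arXiv:1503.05669.

[J] S. Janson, The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph, *Random Structures Algorithms* 7 (1995).

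[KTY] S. Kanazawa, K. D. Trinh, D. Yogeshwaran, Normal approximation for statistics of randomly weighted complexes, arXiv:2312.07771.

[LaP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[LP] N. Linial, Y. Peled, On the phase transition in random simplicial complexes, *Ann. of Math.* 184 (2016).

[MMU] C. Méasson, A. Montanari, R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, *IEEE Trans. Inform. Theory* 54 (2008).

[M] A. Mészáros, The persistent homology of the Linial–Meshulam process, arXiv:2511.18338.

[PSTU] G. Peccati, J. L. Solé, M. S. Taqqu, F. Utzet, Stein's method and normal approximation of Poisson functionals, *Ann. Probab.* 38 (2010).

[P] B. Pittel, On tree census and the giant component in sparse random graphs, *Random Structures Algorithms* 1 (1990).
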